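\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\HS}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CR}{\operatorname{CR}}

\title{Non-periodic bifurcations\\ from an area-expanding saddle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Horita, Muniz and Sabini: in an open set
of families of surface diffeomorphisms, the boundary of hyperbolicity is reached
with positive probability at a Kupka--Smale map, through a cubic tangency with a
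non-periodic stable manifold. We place the tangency on the unstable manifold of
an area-expanding boundary saddle. A cone estimate and a count of itineraries
then replace the Benedicks--Carleson induction.
\end{abstract}

\section{Introduction}

A basic question in bifurcation theory is what happens at the moment a family of
diffeomorphisms stops being hyperbolic. In the classical examples periodic orbits
are responsible: one of them ceases to be hyperbolic, or two of their invariant
manifolds become tangent. Newhouse and Palis \cite{NP} conjectured that nothing
else occurs in generic families starting at a Morse--Smale map; see \cite{NPT}
for the case of a finite limit set.

For general hyperbolic systems, Bonatti and Viana conjectured that Kupka--Smale
maps occupy a part of the boundary of positive probability. Horita, Muniz and
Sabini proved this for circle maps \cite{HMS07} and then for surface
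diffeomorphisms \cite{HMS}. We give a new proof of the main theorem of
\cite{HMS}, including its assertion about connected components.

Let $M$ be any closed connected surface and let $3\le r\le\infty$. We write $\HS$
for the set of $C^r$ diffeomorphisms of $M$ that satisfy Axiom A and have no
cycles. Families are $C^r$ jointly in the point and the parameters.

\begin{maintheorem}\label{t.main}
There are a connected component $\HS_0$ of $\HS$ and a non-empty open set $\UU$
of families $(f_{a,\theta})_{(a,\theta)\in[-1,1]^2}$ of diffeomorphisms of $M$
with the following property. For each family in $\UU$ there are a $C^1$ function
$\theta^*=\theta^*(a)$ and a set $\mathcal A$ of positive Lebesgue measure such
that, for $a\in\mathcal A$:
\begin{itemize}
\item[(a)] $f_{a,\theta^*}$ has a cubic tangency between the unstable manifold
of a fixed point and a stable manifold that is not associated to a periodic point;
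\item[(b)] $f_{a,\theta}\in\HS_0$ for all $\theta<\theta^*$, and
$f_{a,\theta^*}\notin\HS$; thus $f_{a,\theta^*}$ lies on the boundary of $\HS$
and of $\HS_0$;
\item[(c)] every periodic point of $f_{a,\theta^*}$ is hyperbolic;
\item[(d)] stable and unstable manifolds of periodic points of $f_{a,\theta^*}$
meet transversally.
\end{itemize}
\end{maintheorem}

Item (b) says a little more than \cite{HMS}: the tangency is the first
bifurcation along the line $a=\text{const}$.

The proof in \cite{HMS}, the only earlier one we know, adapts the theory of
H\'enon-like maps of Benedicks and Carleson \cite{BC} and Mora and Viana
\cite{MV}. It uses inductively defined sets of critical approximations, nested
bound and folding periods, two exclusion rules with their distortion and
probability estimates, and a sequence of corrected parameter curves. We choose a
different open set of families, for which this machinery is not needed. From
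dynamics we quote only classical facts of uniform hyperbolicity.

Several ideas are borrowed. Creating a cubic tangency by a local deformation of a
hyperbolic map goes back to Bonatti, D\'{\i}az and Vuillemin \cite{BDV} and to
Enrich \cite{En}. Doing so inside a dissipative attractor, with a second parameter
that moves the tangency, is the plan of \cite{HMS}. Leplaideur and Rios \cite{LR}
built explicit Kupka--Smale examples with a non-recurrent cubic tangency on a
boundary leaf of a horseshoe, and our angle estimate \eqref{e.angle} has the same
shape as theirs. Singular limits, contractive directions of finite order,
comparison with the critical orbit, and the comparison of parameter and phase
derivatives come from \cite{BC,MV}. Our attractor is a variant of those of Smale
\cite{Sm} and Plykin \cite{Pl}.

\section{The families}

\subsection{A singular attractor}

We start from a non-invertible map that collapses the stable direction of an
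attractor, except near four saddles.

\begin{lemma}\label{l.model}
There are $\sigma\ge10$, a smooth map $F:M\to M$, and a partition of $M$ into a
compact set $N$ and open sets $H_0,\dots,H_3$ with
$F^{-1}(\overline{H_i})\subset H_i$, such that:
\begin{itemize}
\item[(M1)] A neighborhood of $N$ is covered by an open subset of the plane,
with deck transformations of the form $z\mapsto\pm z+\mathrm{const}$. The map
$F|N$ has a lift with derivative
$\left(\begin{smallmatrix}\sigma&0\\ {*}&\lambda\end{smallmatrix}\right)$, where
$0\le\lambda\le1/2$.
\item[(M2)] $F(x,y)=(\sigma x,y/2)$ on a coordinate rectangle
$\widehat B=[-1,1]\times[-3,1]$, which lies in one chart together with its image.
The part $y\ge-1$ of $\widehat B$ lies in $N$, and the rest lies in $H_0$. We put
$P=(0,0)$.
\item[(M3)] There is a compact set $D\subset N$, containing a neighborhood of
$F(1/2,0)$, such that $\lambda=0$ near $D$ in $N$. Every bi-infinite orbit in
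$\overline{N\setminus D}$ is one of four fixed points.
\item[(M4)] $F$ is the $C^\infty$ limit, as $\tau\to0$, of diffeomorphisms
$F_\tau$ for which homoclinic points are dense in the local unstable manifold of
the continuation of $P$.
\item[(M5)] Outside $N$, the chain recurrent set of $F_\tau$ consists of finitely
many hyperbolic fixed sources and saddles. Each orbit on an unstable separatrix
of these saddles stays in $H_1$ until it enters $N$. At the point of entry, the
slope of the separatrix is bounded independently of $\tau$. These properties
persist under $C^1$-small perturbations of $F_\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
All functions chosen in this proof are smooth.

\emph{Collapsing.} Take linear coordinates $(x,y)$ along the unstable and stable
directions of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let
$\LL$ be the integer lattice. Fix a square $S=[-s,s]^2$ whose $\LL$-translates are
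disjoint. Let $\alpha\ge0$ be even, supported in $(-s,s)$, constant and positive
near $0$, with $2\int\alpha=\operatorname{area}(\mathbb R^2/\LL)$. Let $G$ be odd,
non-decreasing and equal to $1$ on $[s/2,\infty)$.

The $\LL$-periodization of $\alpha(x)G'(y)$ is even and has mean $1$. The vertical
direction is Diophantine, so Fourier series allow us to write this function as
$1+\partial_yu$, with $u$ smooth, odd and periodic. On $S$,
\[
y+u(x,y)=u_0(x)+\alpha(x)G(y),\qquad u_0(0)=0 .
\]
Replacing $G$ by $\widetilde G$ adds to $u$ the periodization of
$\alpha(\widetilde G-G)$. Hence $u_0$ is independent of $G$, and $u$ is bounded
independently of $G$.

Choose a high power $A=\operatorname{diag}(\sigma,1/\sigma)$ of our matrix that is
the identity on $\LL/2\LL$. Put $h=\alpha(0)/(10\sigma)$ and take $G=1$ on
$[5h,\infty)$. Define
\[
F=(\sigma x,g),\qquad g=(y+u)/\sigma,\qquad H=(-s,s)\times(-8h,8h).
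\]
Then $\partial_yg\ge0$, with equality outside $H+\LL$. Since $\sigma$ is large,
for $|x|\le s/\sigma$ we have $\alpha(x)/\sigma=10h$ and $|u_0(x)|/\sigma<h/4$.

\emph{Inserting the saddles.} Let $G_1$ be odd and non-decreasing, with
\begin{gather*}
G_1(y)=\sigma y\text{ near }0,\qquad G_1(y)>y\text{ on }(0,9h),\qquad
G_1(y)=\tfrac12(y+9h)\text{ on }[6h,10h],\\
G_1'\le\tfrac12\text{ on }[6h,\infty),\qquad G_1=10h\text{ on }[s/2,\infty).
\end{gather*}
Let $0\le\nu\le1$ be even, equal to $0$ on $[0,10h]$ and to $1$ on $[s/2,\infty)$,
with $\nu'$ supported where $0<G_1'<1/2$. For a small $h'$, let $0\le\chi\le1$ be
even, equal to $1$ on $[-h',h']$ and supported in $(-2h',2h')$. Replace $g$ on $S$
by
\[
(1-\chi(x))\,g+\chi(x)\bigl(G_1(y)+\nu(y)u_0(x)/\sigma\bigr),
\]
and keep the rule $F(z+n)=F(z)+An$ for $n\in\LL$. If $h'$ is small, then
$\partial_yg\ge0$ everywhere and $\partial_yg\le1/2$ outside $H+\LL$. For
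$|x|\le s/\sigma$ we have $\pm g(x,\pm8h)>8h$, so $F^{-1}(\overline H)\subset H$.

Let $F_1=(\sigma x,g_1)$ be an odd map that is equal to $z\mapsto\sigma z$ near $0$,
with $F_1-A$ periodic and $\partial_yg_1>0$. One obtains it by modifying $A$ on the
squares with the same cutoff $\chi$. Then $F_\tau=(1-\tau)F+\tau F_1$ is a
diffeomorphism for $0<\tau\le1$.

We have $g(0,y)=G_1(y)$ on $[0,s]$, and $g(0,y)\le(y+\mathrm{const})/\sigma<y/2$
for $y\ge s$. So for small $\tau$ the whole ray $\{x=0,\ y>0\}$ is attracted to a
saddle of $F_\tau$ near $(0,9h)$. This ray is dense modulo $2\LL$, which will give
(M4). Also, $0$ is the only orbit that stays in $H$.

\emph{Passing to $M$.} The quotient of the plane by the maps $z\mapsto\pm z+2n$,
$n\in\LL$, is a sphere. We use $(x+iy)^2$ as a chart at each of its four cone
points. The maps $F$ and $F_\tau$ are homotheties near these points, so they
descend smoothly. The set $H+\LL$ projects to four discs $H_0,\dots,H_3$, with $H$
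projecting to $H_0$. Let $N$ be their complement.

Take a Morse--Smale gradient flow on $M$ with a single sink, near which the flow
is radial and linear. Remove a disc around the sink, and glue the rest in place of
a small disc at the center of $H_1$, so that the time-one map continues the
homothety. The resulting surface is $M$. The unstable separatrices of the new
saddles come out along finitely many rays, and we rotate the gluing so that none
is vertical. Since $F_\tau$ multiplies $x$ and $dx$ by $\sigma$, a fundamental arc
of each ray enters the interior of $N$ in a bounded number of steps, with bounded
slope. This proves (M5).

Finally, let $D$ be $N$ minus the projection of
$\{|x|<3h',\,|y|<s\}+\LL$. If $3\sigma h'<s$, a bi-infinite orbit in
$\overline{N\setminus D}$ stays in one of the four boxes. It therefore has $x=0$
and $y=\pm9h$, which proves (M3). Moving the origin to $(0,9h)$ and taking $h'$
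and $h$ as units gives (M1) and (M2).
\end{proof}

From now on derivatives are computed in the plane coordinates of (M1), with basis
$e_1,e_2$. We give $M$ a metric that is Euclidean near $N$.

\subsection{The deformation}

Let $\phi(\varrho)$ be smooth, non-increasing, constant near $0$ and zero for
large $\varrho$, with $\phi(1)=\pi/2$, $\phi'(1)<0$ and $\varrho|\phi'|\le1$. Let
$\Psi_\theta$ rotate the circle of radius $\varrho$ about the origin by the angle
$\phi_\theta=(1+\theta)\phi(\varrho)$. For $-1\le\theta\le0$, at a point with polar
coordinates $(\varrho,\vartheta)$ and $\varrho\ge1$, the upper left entry of
$D\Psi_\theta$ is
\[
\Phi_0=\bigl(1+\varrho|\phi_\theta'|\sin\vartheta\cos\vartheta\bigr)\cos\phi_\theta
+\varrho|\phi_\theta'|\cos^2\vartheta\,\sin\phi_\theta
\ \ge\ \tfrac12\cos\phi_\theta .
\]
Write the point as $(\bar x,1+\bar y)$. On bounded subsets of $\{\bar y\ge0\}$ we
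obtain
\begin{equation}\label{e.twist}
\Phi_0\ge c\,(|\theta|+\bar x^2+\bar y),\qquad\text{and}\qquad
\Phi_0=0\ \text{ at }\ \theta=\bar x=\bar y=0 .
\end{equation}

For $p=(a,\theta)\in[-1,1]^2$ and a small $\delta>0$, put
\[
\psi_p(z)=o_a+\delta\,\Psi_\theta\bigl((z-o_a)/\delta\bigr),\qquad
o_a=(1/2+a\delta,\,-\delta).
\]
These diffeomorphisms are supported in a square $R$ of side $O(\delta)$ centered
at $(1/2,0)$, the \emph{critical region}. We have $\psi_{a,-1}=\mathrm{id}$,
$D\psi_p=O(1)$ and $\partial_p\psi_p=O(\delta)$.

The set $\UU$ will be a small neighborhood of the family $(F_\tau\circ\psi_p)_p$,
with $\tau$ small. Fix a family in $\UU$ and write $f=f_p=(f_1,f_2)$. Then
$f^{-1}(\overline{H_i})\subset H_i$, $f(N)\subset\operatorname{int}N$, and (M5)
holds for $f$. We keep the name $P$ for the continuation of the saddle.

The local unstable manifold of $P$ is the graph of a $C^3$-small function of
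$(x,p)$. We conjugate by a family of diffeomorphisms that is $C^3$-close to the
identity and supported in $\operatorname{int}N$, so that this graph becomes
$\{y=0,\ |x|\le2\}$. Let $b$ bound the $C^3$ distance from the resulting family to
$(F\circ\psi_p)_p$. It is as small as we wish if $\tau$ and $\UU$ are small.

We use three small constants, chosen in the order
\[
\delta,\qquad\eta,\qquad b,
\]
and we set $\eps=\sqrt\delta$ and $\beta=b^{\eta/5}$. Positive constants $C,c$ are
independent of all three. The symbols $O(b)$ and $o(1)$ refer to $b\to0$ with
$\delta,\eta$ fixed. Let $L\ge3$ be a Lipschitz constant for
$(z,p)\mapsto(f_p(z),p)$, also independent of $\delta,\eta,b$.

\section{Overview of the argument}

\paragraph{One critical point.} The attractor lies on one side of
$W^u_{\rm loc}(P)$. The angle with the contracted direction grows linearly with
the height $y$ above that leaf. So it first vanishes at a single point of that
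leaf, and there is one critical orbit to follow.

\paragraph{Expansion comes before the loss.} An orbit reaches $R$ at height
$y\approx2^{-m}$ only after $m$ steps near $P$. It loses a factor of order $y$ in
$R$, but it has just gained $\sigma^m$. Since $P$ expands area, the gain is the
larger. No period of recovery is needed.

\paragraph{One exclusion rule.} We ask only that the critical orbit spend a
fraction $\eta$ of its time in $D$, where the Jacobian is $O(b)$. This determines
the contracted direction accurately enough. Few itineraries break the rule, and
each belongs to an exponentially small set of parameters.

\section{Arguments near a boundary saddle}

\subsection{A weight}

Let $K$ be the set of points of $N$ whose backward orbit avoids $H_0$. It is
forward invariant and contains $\Lambda=\bigcap_{n\ge0}f^n(N)$. Put
\[
B=[-1,1]\times[0,1],\qquad \omega=1/y\ \text{ on }B,\qquad
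\omega=1\ \text{ elsewhere}.
\]
On the strip $\widehat B\cap\{|x|\le3/(2\sigma)\}$ we have $f_2(x,0)=0$, and hence
\begin{equation}\label{e.box}
f_2=y\bigl(\tfrac12+O(b)\bigr),\qquad \partial_yf_2=f_2/y+O(b)\,y,\qquad
|\partial_xf_2|+|\partial_pf_2|=O(b)\,|y| .
\end{equation}
The other points of $\widehat B$, among them those of $R$, are mapped outside
$\widehat B$.

\begin{lemma}\label{l.weight}
We have $K\cap\widehat B\subset B$, and $\omega\le2+O(b)$ outside $f(B)$. If
$z\in K$ and $\omega(z)<\infty$, then, with derivatives taken at $z$,
\begin{gather*}
\omega(fz)\le3\omega(z),\qquad
\omega(fz)\bigl(|\partial_xf_2|+|\partial_pf_2|\bigr)\le C,\\
\omega(fz)\,|\partial_yf_2|\le(1+O(b))\,\omega(z).
\end{gather*}
\end{lemma}

\begin{proof}
The image of the strip covers $[-1,1]\times[-1,\frac12-O(b)]$. This gives the bound
outside $f(B)$. It also shows that a point of $\widehat B$ with $-1\le y<0$ has its
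preimage in the strip, with $y$ nearly doubled. Its backward orbit therefore
reaches $H_0$.

If $z$ and $fz$ are in $B$, the three inequalities follow from \eqref{e.box}. If
$z\notin B$, then $z\notin R$, so $|\partial_yf_2|\le\frac12+O(b)$, while
$\omega(fz)\le2+O(b)$. If $z\in B$ and $fz\notin B$, then $\omega(fz)=1$. In this
case $|\partial_yf_2|\le1$ outside $R$, and $|\partial_yf_2|\le C\le\omega(z)$ in
$R$.
\end{proof}

\subsection{The field of contractive directions}

Let $V\subset D$ be a fixed small disc around $F(1/2,0)$; it contains $f(R)$. Fix a
smooth $\zeta:M\to[0,1]$, equal to $1$ near $D$, such that $\lambda=0$ on
$N\cap\{\zeta>0\}$. For $z\in V$ put
\[
w_n=Df^n(z)e_1,\quad J_n=\det Df^n(z),\quad Z_n=\sum_{j<n}\zeta(f^jz),\quad
\Xi_n=\frac{\langle w_n,Df^n(z)e_2\rangle}{|w_n|^2}.
\]
If $\perp$ denotes rotation by $\pi/2$, then
\begin{equation}\label{e.contr}
Df^n(z)(e_2-\Xi_ne_1)=J_n\,w_n^\perp/|w_n|^2 .
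\end{equation}

\begin{lemma}\label{l.field}
There is a function $\Xi(z,p)$ on $V\times[-1,1]^2$, of $C^2$ norm $o(1)$, with the
following property. If $k\ge1$, and $|w_n|^2\ge1/2$ and $Z_n\ge\eta n$ for
$1\le n\le k$, then
\[
|J_k|\le\beta^k\qquad\text{and}\qquad|\Xi-\Xi_k|\le2\beta^k .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on
$[1/2,\infty)$. Define
\[
\Xi=\Xi_1+\sum_{n\ge1}\chi(|w_n|^2)\,\chi(|w_{n+1}|^2)\,
\chi\Bigl(\frac{Z_n}{\eta n}\Bigr)\,(\Xi_{n+1}-\Xi_n).
\]
Since $DF\,e_2=0$ on $V$, the $C^2$ norm of $\Xi_1$ is $O(b)$. By \eqref{e.contr},
\[
\Xi_{n+1}-\Xi_n
=J_n\,\frac{\langle w_{n+1},Df(f^nz)\,w_n^\perp\rangle}{|w_n|^2\,|w_{n+1}|^2}.
\]
Suppose $Z_n\ge\eta n/4$. Then at least $\eta n/4$ of the points $f^jz$, $j<n$,
lie where $\det Df$ and its first two derivatives are $O(b)$. By the product and
chain rules, $J_n$ and its first two derivatives in $(z,p)$ are at most
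$C_\delta^nb^{\eta n/4}$, where $C_\delta$ depends only on $\delta$.

On the support of the $n$th term, the product of the remaining factors and its
first two derivatives are at most $\eta^{-2}C_\delta^n$. So for small $b$ the
$n$th term has $C^2$ norm at most $\beta^n$. Under the hypothesis of the lemma the
cutoffs equal $1$ for $n<k$, and both inequalities follow.
\end{proof}

\subsection{The critical point}

For $z\in R$ we measure the angle between $Df(z)e_1$ and the field $(-\Xi,1)$ by
\[
\Phi(z,p)=\partial_xf_1(z)+\Xi(fz,p)\,\partial_xf_2(z).
\]

\begin{lemma}\label{l.crit}
There are $C^1$ functions $x^*(a)$ and $\theta^*(a)$, at $C^1$ distance $o(1)$ from
$1/2+a\delta$ and $0$, such that $\Phi=\partial_x\Phi=0<\partial_x^2\Phi$ at the
point $q(a)=(x^*(a),0)$ and the parameter $p(a)=(a,\theta^*(a))$. For
$z\in R\cap B$ and $\theta\le\theta^*(a)$,
\begin{equation}\label{e.angle}
\Phi\ge c\,\bigl(\theta^*(a)-\theta+(x-x^*(a))^2+y/\delta\bigr).
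\end{equation}
\end{lemma}

\begin{proof}
Use the variables $\bar x=(x-1/2)/\delta-a$ and $\bar y=y/\delta$. Then $\Phi$ is
at $C^2$ distance $o(1)$ from $\sigma\Phi_0$, which does not depend on $\delta$ or
$a$. By \eqref{e.twist}, at $\theta=\bar x=\bar y=0$ the functions $\Phi_0$ and
$\partial_{\bar x}\Phi_0$ vanish, while $\partial_{\bar x}^2\Phi_0$,
$\partial_{\bar y}\Phi_0$ and $-\partial_\theta\Phi_0$ are positive. The implicit
function theorem solves $\Phi=\partial_{\bar x}\Phi=0$ on $\bar y=0$ for
$(\bar x,\theta)$. The three signs give \eqref{e.angle} in a fixed neighborhood of
the origin. Outside it, \eqref{e.twist} and continuity give $\Phi\ge c$.
\end{proof}

Write $z_j(a)=f_{p(a)}^{j+1}(q(a))$ for the \emph{critical orbit}. It lies in
$\Lambda$, and $z_0(a)\in D$. Since $\Psi_0(0,1)=(-1,0)$, we have
\begin{equation}\label{e.speed}
z_0'(a)=(\sigma\delta,0)+o(1).
\end{equation}

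\begin{definition}
A parameter $a$ is \emph{$n$-good} if, for every $k\le n$, at least $\eta k$ of the
points $z_0(a),\dots,z_{k-1}(a)$ lie in $D$. It is \emph{good} if it is $n$-good
for all $n$. It is \emph{$k$-tame} if $k\le1/\eta$, or if it lies within $L^{-3k}$
of a $k$-good parameter.
\end{definition}

\subsection{The cone estimate}

In this subsection $f=f_{a,\theta}$ with $\theta\le\theta^*(a)$. Consider a finite
or infinite orbit $z_0,z_1,\dots$ in $K$, with $\omega_j=\omega(z_j)<\infty$.
Covectors $\ell_j=dx+\xi_j\,dy$ at the points $z_j$ form an \emph{adapted sequence}
if
\[
|\xi_j|\le\eps\omega_j,\qquad \ell_{j+1}\circ Df(z_j)=\mu_j\ell_j,\qquad
\mu_j\ge2\omega_{j+1}/\omega_j .
\]
In that case $\mu_0\cdots\mu_{j-1}\ge2^j\omega_j/\omega_0$ and
$|\ell_j|\le2\omega_j$. So the covectors
$\hat\ell_j=\ell_j/(\mu_0\cdots\mu_{j-1})$ satisfy
\begin{equation}\label{e.growth}
\hat\ell_j\circ Df^j(z_0)=\ell_0,\qquad |\hat\ell_j|\le2^{1-j}\omega_0 .
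\end{equation}
In particular, every vector outside $\ker\ell_0$ grows exponentially.

If $z\in R\cap B$ and $\Phi(z)>0$, the \emph{depth} of $z$ is the least $k\ge1$
with $\Phi(z)\ge L^{-40k}$.

\begin{lemma}\label{l.step}
Suppose that $z$ has depth $k$, that $a$ is $k$-tame, and that
$\ell_0,\dots,\ell_k$ is adapted along $fz,\dots,f^{k+1}z$. Then
$\ell_0(Df(z)e_1)\ge\Phi(z)/2$.
\end{lemma}

\begin{proof}
We check the hypothesis of Lemma~\ref{l.field} at $fz$, where $\omega=1$. By
\eqref{e.growth}, $|w_n|\ge1$ for $n\le k$. If $k\le1/\eta$, then
$Z_n\ge1\ge\eta n$ for $1\le n\le k$.

Otherwise $\Phi(z)<L^{-20k}$. By \eqref{e.angle} and tameness, $(z,p)$ is within
$CL^{-3k}$ of $(q(a'),p(a'))$ for some $k$-good $a'$. Thus $f^{j+1}z$ is within
$CL^{-2k}$ of $z_j(a')$ for $j<k$. Since $k>1/\eta$ is large, $\zeta(f^{j+1}z)=1$
whenever $z_j(a')\in D$. So again $Z_n\ge\eta n$ for $n\le k$.

Now \eqref{e.growth} and \eqref{e.contr} give
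$|\xi_0-\Xi_k|=|\ell_0(e_2-\Xi_ke_1)|\le|J_k|$. Hence $|\xi_0-\Xi|\le3\beta^k$, and
\[
|\ell_0(Df(z)e_1)-\Phi(z)|\le C\beta^k\le\tfrac12L^{-40k}\le\tfrac12\Phi(z).
\qedhere
\]
\end{proof}

Put $\kappa=\log3/(40\log L)\le1/40$.

\begin{prop}\label{p.cone}
Let $z_0\in K$ with $\omega(z_0)\le3$. If $a$ is $k$-tame for all
$k\le\lceil2\kappa n\rceil$, there is an adapted sequence along $z_0,\dots,z_n$. If
$a$ is good, there is one along the whole forward orbit.
\end{prop}

\begin{proof}
We first choose a terminal time. Suppose $z_j\in R$ with $j<2n$, and let $m_j$ be
the length of the run of consecutive times in $B$ that ends at $j$. By
Lemma~\ref{l.weight}, $\omega_j\le3^{m_j}$; in particular $m_j\ge2$. By
\eqref{e.angle}, $\Phi(z_j)\ge1/\omega_j$. So the depth $k_j$ of $z_j$ satisfies
\[
k_j\le\lceil\kappa m_j\rceil\le m_j/2,
\]
and $a$ is $k_j$-tame. The runs are disjoint, so the intervals $[j+1,j+k_j]$
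contain at most $n$ integers in total. Choose an integer $T\in[n,2n]$ in none of
them.

Put $\ell_T=dx$ and go backwards, using
\[
\mu_j=\partial_xf_1+\xi_{j+1}\partial_xf_2,\qquad
\mu_j\xi_j=\partial_yf_1+\xi_{j+1}\partial_yf_2 .
\]
Assume that $\ell_{j+1},\dots,\ell_T$ is adapted. If $z_j\notin R$, then
Lemma~\ref{l.weight} gives
\begin{equation}\label{e.ordinary}
\mu_j\ge\sigma-1\ge2\omega_{j+1}/\omega_j,\qquad
|\mu_j\xi_j|\le O(b)+(1+O(b))\,\eps\omega_j ,
\end{equation}
so $|\xi_j|\le\eps\omega_j$. If $z_j\in R$, then $\omega_{j+1}=1$ and
$j+1+k_j\le T$. Lemma~\ref{l.step} and \eqref{e.angle} give
\[
\mu_j\ge\frac{c}{\delta\omega_j}\ge\frac2{\omega_j},\qquad
|\xi_j|\le\frac C{\mu_j}\le C\delta\omega_j\le\eps\omega_j .
\]
This proves the first assertion. For the second, let $n\to\infty$ and take a
diagonal subsequence.
\end{proof}

\subsection{Exclusion of parameters}

Fix a small $\rho\in(0,1)$, depending only on $L$ and on the covering in (M1).

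\begin{lemma}\label{l.sep}
There is $C_1$, depending on $\delta$ but not on $\eta$ or $b$, with the following
property. If $a$ is $n$-good and $\dist(z_j(a),z_j(a'))\le\rho$ for $0\le j\le n$,
then $|a-a'|\le C_1(5/8)^n$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=0$ holds if $C_1\ge2$. Let $I$ be the interval
with endpoints $a,a'$, and assume $|I|\le C_1(5/8)^{n-1}$. If
$1/\eta<k\le\lceil2\kappa n\rceil$, then $k\le4\kappa n\le n$ and
\[
|I|\le2C_1(5/8)^{k/(4\kappa)}\le2C_1L^{-4k}\le L^{-3k},
\]
because $\eta$ is small. So Proposition~\ref{p.cone} applies to the critical orbit
$z_0,\dots,z_n$ of every parameter in $I$.

Differentiate this orbit in the parameter: $z_{j+1}'=Df(z_j)z_j'+u_j$. Here
$|u_j|=O(b)$ if $z_j\notin R$, and $|u_j|\le C\delta$ if $z_j\in R$. The second
case requires $3^j\ge\omega_j\ge c/\delta$. By \eqref{e.growth} and
\eqref{e.speed},
\[
\hat\ell_j(z_j')\ge\ell_0(z_0')-\sum_{i<j}2^{-i}|u_i|\ge\delta .
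\]
Lift the curves $z_j$ to the plane by iterating a lift of $z_0$. Write
$z_j=(x_j,y_j)$ and $Y_j=\omega_j|y_j'|$. We have shown that
\begin{equation}\label{e.mono}
x_j'+\eps Y_j\ge\delta\,2^j\qquad\text{on }I,\quad 0\le j\le n .
\end{equation}

The endpoints of each lifted curve are within $\rho$ of each other. Indeed, if this
holds at time $j$, their distance at time $j+1$ is at most $L\rho+C\delta$, and at
that scale the covering preserves distances. Thus $\int_Ix_j'\le1$.

Put $E_j=\int_IY_j$. By \eqref{e.mono}, $|x_j'|\le x_j'+2\eps Y_j$, so
$\int_I|x_j'|\le1+2\eps E_j$. By Lemma~\ref{l.weight},
$Y_{j+1}\le(1+O(b))Y_j+C|x_j'|+C$. Therefore
\[
E_{j+1}\le(1+O(b)+C\eps)E_j+C\le\tfrac54E_j+C,
\]
and $E_n\le C(5/4)^n$. Integrating \eqref{e.mono} for $j=n$ gives
$\delta2^n|I|\le C(5/4)^n$. This closes the induction with $C_1=C/\delta$.
\end{proof}

\begin{prop}\label{p.measure}
The good parameters form a closed set of positive measure. For all but countably
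many of them, $z_0(a)$ is not asymptotic to a periodic orbit.
\end{prop}

\begin{proof}
The set is closed because $D$ is. Partition $N$ into $Q$ cells of diameter at most
$\rho$, so that each of the four fixed points in (M3) is interior to a cell. By
(M3) and compactness there is $T_0$ such that, for small $b$, an $f$-orbit segment
$z_{j-T_0},\dots,z_{j+T_0}$ in $N\setminus D$ has $z_j$ and $z_{j+1}$ in the same
cell. The deformation plays no role here, since $f(R)\subset D$.

Suppose that $a$ is $n$-good but not $(n+1)$-good. Fewer than $\eta(n+1)$ of the
points $z_0(a),\dots,z_n(a)$ lie in $D$. As $z_0(a)$ does, $n+1>1/\eta$. The
sequence of cells of these points therefore changes at most $(4T_0+1)\eta(n+1)$
times. For small $\eta$, the number of such sequences is at most
\[
\sum_{i\le(4T_0+1)\eta(n+1)}\binom ni Q^{i+1}\le(6/5)^n .
\]
By Lemma~\ref{l.sep}, the $n$-good parameters with a given sequence form a set of
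diameter at most $C_1(5/8)^n$. So the parameters that are not good have measure at
most
\[
\sum_{n+1>1/\eta}C_1(3/4)^n ,
\]
which is less than $1$ for small $\eta$.

Fix a finite $\rho/4$-dense subset of $N$. If the critical orbit is asymptotic to a
periodic orbit, it stays within $\rho/2$ of an eventually periodic sequence in this
subset. There are countably many such sequences. By Lemma~\ref{l.sep}, each of them
serves at most one good parameter.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}

Call a tangent vector $v$ \emph{bounded} if $v\ne0$ and
$\sup_{n\in\mathbb Z}|Df^nv|<\infty$. We first locate the bounded vectors, and then
describe the tangency.

\begin{prop}\label{p.bounded}
Let $a$ be good and $\theta\le\theta^*(a)$. If an orbit in $\Lambda$ carries a
bounded vector, then $\theta=\theta^*(a)$ and the orbit is that of $q(a)$.
\end{prop}

\begin{proof}
Let $(z_j)$ be the orbit, and let $v_j=(v_j^1,v_j^2)$ be the iterates of the
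vector.

Suppose first that $z_i\notin B$ for infinitely many $i<0$. For each such $i$,
Proposition~\ref{p.cone} gives an adapted sequence starting at $z_i$. By
\eqref{e.growth}, $v_j\in\ker\ell_j$ for all $j\ge i$. We claim that $|v_j^2|$ is
multiplied by at most $2/3$ between consecutive times outside $B$. Letting
$i\to-\infty$ then gives $v_j^2=0$, and so $v_j=0$, a contradiction.

At a step with $z_j\notin R$, taking determinants and using \eqref{e.ordinary}
gives
\[
|v_{j+1}^2|=|v_j^2|\,|\det Df(z_j)|/\mu_j\le\tfrac23|v_j^2| .
\]
It remains to consider a maximal run $z_1,\dots,z_m$ in $B$ with $z_m\in R$, after
renumbering. Put $Y_j=|v_j^2|/y_j$ and $Y=\max_{1\le j\le m}Y_j$. Then
$\sum_j|v_j^2|\le3Y$ and $|v_m^1|\le\eps Y$. For $j<m$, \eqref{e.box} and the
expansion of $x$ give
\[
Y_{j+1}\le Y_j+O(b)\bigl(|v_j^1|+|v_j^2|\bigr),\qquad
2|v_j^1|\le|v_{j+1}^1|+|v_j^2| .
\]
Summing the second inequality yields $\sum_{j<m}|v_j^1|\le4Y$. Summing the first
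then yields $Y\le Y_1+O(b)Y$, so $Y\le2Y_1\le6|v_1^2|$. Hence
$|v_{m+1}|\le C(\eps+y_m)Y\le C\eps|v_1^2|$, which proves the claim.

So the orbit lies in $B$ at all sufficiently negative times. By \eqref{e.box}, at
those times it lies on $\{y=0\}$ and the vector is horizontal. The orbit is not
$P$, where horizontal vectors grow. Let $z=(x,0)$ be its last point before it first
leaves $B$, and take an adapted sequence starting at $fz$. By \eqref{e.growth},
$\ell_0(Df(z)e_1)=0$. This number is at least $\sigma-1$ if $z\notin R$. By
Lemma~\ref{l.step} it is also positive if $z\in R$ and $\Phi(z)>0$. So $z\in R$ and
$\Phi(z)=0$, and \eqref{e.angle} finishes the proof.
\end{proof}

\begin{prop}\label{p.cubic}
Let $a$ be good and $f=f_{p(a)}$. Then $z_0(a)$ has a $C^3$ local stable manifold,
and $W^u(P)$ has a cubic tangency with it at $z_0(a)$. The common tangent vector is
bounded.
\end{prop}

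\begin{proof}
Take an adapted sequence along $z_j=z_j(a)$. Consider matrices $M_j$ of norm at
most $L$ with $\|M_j-Df(z_j)\|\le L^{-j}/20$ for $j<n$. Put $u_0=e_1$ and
$u_{j+1}=M_ju_j$. By \eqref{e.growth},
$|\hat\ell_{j+1}(u_{j+1})-\hat\ell_j(u_j)|\le2^{-j}/20$. So
$\hat\ell_n(u_n)\ge9/10$, and
\begin{equation}\label{e.robust}
|u_n|\ge\tfrac9{10}\,2^{n-1}.
\end{equation}

Let $\gamma$ be the integral curve of the $C^2$ field $(-\Xi,1)$ through $z_0$, of
small length $t$ on each side. It is of class $C^3$. We show by induction that
$f^n(\gamma)$ lies within $tL^{-n}$ of $z_n$. Assume this at all times before $n$.
If $t$ is small, then \eqref{e.robust} and the goodness of $a$ give the hypothesis
of Lemma~\ref{l.field}, with $k=n$, at every point of $\gamma$. By
\eqref{e.contr},
\[
|Df^n(e_2-\Xi e_1)|\le|J_n|/|w_n|+|w_n|\,|\Xi-\Xi_n|\le4(L\beta)^n\le L^{-n}
\]
along $\gamma$, which completes the induction.

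Conversely, suppose that $\dist(f^nz,z_n)\le\frac t2L^{-n}$ for all $n\ge0$. Let
$z'\in\gamma$ have the same height as $z$. The differences $f^nz-f^nz'$ are bounded,
and they evolve by averages of $Df$ to which \eqref{e.robust} applies. So $z=z'$.
Thus $\gamma$ is the local stable manifold of $z_0$.

On the curve $x\mapsto f(x,0)$, which is part of $W^u(P)$, the form $dx+\Xi\,dy$
takes the value $\Phi(x,0)$. By Lemma~\ref{l.crit} this has a zero of order exactly
two at $x^*(a)$. In particular $\partial_xf_2\ne0$ there, since $Df$ is invertible.
Near $z_0=(x_0,y_0)$, write this curve as $x=X(y)$ and $\gamma$ as
$x=\widetilde X(y)$. For some $k_0\ne0$,
\[
X'+\Xi(X,y)=k_0(y-y_0)^2+o\bigl((y-y_0)^2\bigr),\qquad
\widetilde X'+\Xi(\widetilde X,y)=0 .
\]
Subtracting and integrating gives
$X-\widetilde X=\frac{k_0}3(y-y_0)^3+o\bigl((y-y_0)^3\bigr)$. The common tangent
vector is contracted in the future along $\gamma$, and in the past along $W^u(P)$.
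\end{proof}

To conclude we use the following classical facts about the chain recurrent set
$\CR(f)$ of a diffeomorphism of a closed manifold.
\begin{itemize}
\item[(i)] $\CR(f)$ is hyperbolic if and only if it carries no bounded vector
\cite{CFS,Ma}.
\item[(ii)] $f\in\HS$ if and only if $\CR(f)$ is hyperbolic. The set $\HS$ is open,
and $\CR(f)$ is upper semicontinuous in $f$ \cite{FS,Sh}.
\item[(iii)] A basic set that contains a local unstable manifold is an attractor,
and hyperbolic attractors persist under $C^1$-small perturbations \cite{Bo,Sh}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\mathcal A$ be the set of good parameters for which $z_0(a)$ is not asymptotic
to a periodic orbit. It has positive measure by Proposition~\ref{p.measure}. Fix
$a\in\mathcal A$. Item (a) follows from Proposition~\ref{p.cubic}.

\emph{Item (b).} By (M5), $\CR(f_{a,\theta})$ is contained in the union of
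$\Lambda$ and finitely many hyperbolic fixed points. By
Proposition~\ref{p.bounded}, (i) and (ii), $f_{a,\theta}\in\HS$ for all
$\theta<\theta^*(a)$. Applied to the family $(F_\tau\circ\psi_p)_p$ at $\theta=-1$,
this shows that $F_\tau\in\HS$. Let $\HS_0$ be its component.

Consider the property $W^u(P)\subset\CR(f)$. It holds for $F_\tau$ by (M4). It is
closed by (ii), and it is open within $\HS$ by (iii). Shrink $\UU$ so that every
$f_{a,-1}$ lies in $\HS_0$ and has this property. By connectedness, the same is true
of $f_{a,\theta}$ for all $\theta<\theta^*(a)$. The property then holds at
$\theta^*(a)$ as well. So the point of tangency is chain recurrent. It carries a
bounded vector, and therefore $f_{a,\theta^*}\notin\HS$.

\emph{Item (c).} A non-hyperbolic periodic orbit would lie in $\Lambda$ and carry a
bounded vector. This contradicts Proposition~\ref{p.bounded}, because $q(a)$ is not
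periodic.

\emph{Item (d).} A non-transverse intersection of invariant manifolds of periodic
points carries a bounded vector. If the unstable manifold belongs to a point of
$\Lambda$, it is contained in $\Lambda$. By Proposition~\ref{p.bounded}, $q(a)$ is
then asymptotic to a periodic orbit, contrary to the choice of $\mathcal A$.

Otherwise the intersection lies on a separatrix of one of the saddles in (M5). The
point where its orbit enters $N$ belongs to $K\setminus f(B)$, so $\omega\le3$
there. Proposition~\ref{p.cone} gives an adapted sequence with $|\xi_0|\le3\eps$.
The separatrix has slope at most $C$, so its tangent vector is not in $\ker\ell_0$.
By \eqref{e.growth} that vector is not bounded, a contradiction.
\end{proof}

\end{document}
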